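\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Ls}{(\!(s)\!)}

\title[Total ranks in characteristic two by doubling]
      {The Generalized Total Rank Conjecture in Characteristic Two, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of VandeBogert's theorem that $\rank_R(P)\ge2^{\codim_RH(P)}$ for every
differential module $P$ with a finite projective flag and nonzero homology over a regular Noetherian
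domain $R$ of characteristic $2$. After a standard reduction to power series rings, the argument is
linear algebra. We form the tensor square of $P$ over the coefficient field and impose the equations
of the diagonal one at a time. Each equation acts null-homotopically on the Tate complex, so
imposing it doubles the dimension of Tate homology. No Frobenius functor, free resolution, spectral
sequence, or multiplicity is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Koszul complex on $d$ variables has total rank $2^d$. The generalized total rank conjecture
predicts that no finite free complex with nonzero finite-length homology over a $d$-dimensional
local ring is smaller. Avramov, Buchweitz, and Iyengar~\cite[Conjecture~5.3]{ABI} stated it for
differential modules with a free flag, a setting that also covers Carlsson's conjecture on free
actions of $(\mathbb Z/2)^d$~\cite{Carlsson}. In odd characteristic the bound holds for resolutions
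of modules, by Walker~\cite{Walker}, and fails for general complexes, by Iyengar and
Walker~\cite{IW}. In characteristic $2$, VandeBogert recently established it for all regular
rings~\cite[Theorem~A]{V}. The purpose of this note is to give a simpler proof of that theorem.

\begin{thmintro}[VandeBogert]\label{thm:A}
Suppose that $R$ is a regular Noetherian domain of characteristic $2$ and that $P$ is a differential
$R$-module with a finite projective flag, for instance a bounded complex of finitely generated free
modules. If $H(P)\ne0$, then
\[
 \rank_R(P)\ \ge\ 2^{\codim_RH(P)}.
\]
\end{thmintro}

Carlsson's conjecture for elementary abelian $2$-groups, its analogue for group algebras, and the
sphere rank conjecture at the prime $2$ are derived from this statement
in~\cite[Corollaries~B--D]{V}. We do not repeat those deductions.

We obtain Theorem~\ref{thm:A} from an inequality over polynomial rings that requires neither a flag
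nor finite generation. For a differential vector space $C$ over a field $k$, put $h(C)=\dim_kH(C)$.

\begin{thmintro}\label{thm:B}
Let $k$ be a field of characteristic $2$ and let $S=k[x_1,\dots,x_d]$. If $P$ is a differential
$S$-module that is flat over $S$ and has $h(P)<\infty$, then $h(P\otimes_SP)\ge2^d\,h(P)$.
\end{thmintro}

To prove Theorem~\ref{thm:A} one may assume that $R=k[[x_1,\dots,x_d]]$ and $0<h(P)<\infty$. Write
$t$ for the dimension of Tate homology, taken with respect to the interchange of tensor factors
(Section~\ref{sec:double}). The whole argument is then
\begin{equation}\label{eq:chain}
 2^d\,h(P)\ \le\ 2^d\,t(P\otimes_kP)\ =\ t(P\otimes_SP)\ \le\ h(P\otimes_SP)\ \le\ \rank_R(P)\,h(P).
\end{equation}
The three inequalities are of familiar types, and each takes a paragraph. The new step is the
equality. One passes from $P\otimes_kP$ to $P\otimes_SP$ by dividing by the regular sequence
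$x_j\otimes1+1\otimes x_j$, $1\le j\le d$. Each of these elements acts as zero on Tate homology, so
each division doubles $t$.

The proof in~\cite{V} finds the factor $2^d$ differently. It identifies the Tate homology of
$P\otimes_RP$, as a module, with the Frobenius pullback of $H(P)$~\cite[Theorem~E]{V}, and then
computes the length of that module. We neither use nor reprove this identification.
Table~\ref{tab:compare} shows what is saved. The only outside results we need are the flatness of
completion and Cohen's structure theorem.

\begin{table}[t]
\caption{Ingredients of the two proofs of Theorem~\ref{thm:A}.}\label{tab:compare}
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{.2\textwidth}
 >{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & In \cite{V} & Here\\
\midrule
Relating Tate homology to $H(P)$
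& Homotopy invariance and exactness of the Tate square; contractibility of acyclic flags; a model of
$P$ built on a free resolution of $H(P)$; a spectral sequence
& A visible direct summand of $P\otimes_kP$ (Lemma~\ref{lem:start})\\
\addlinespace[2pt]
The factor $2^d$
& Kunz's theorem and the length of a Frobenius pullback
& One null-homotopy, used $d$ times (Lemma~\ref{lem:double})\\
\addlinespace[2pt]
Bounding Tate homology
& Hilbert--Samuel multiplicities and the associativity formula
& A geometric series (Lemma~\ref{lem:smith})\\
\bottomrule
\end{tabularx}
\end{table}

Several ideas are borrowed. Estimating the homology of a tensor square from both sides and canceling
$h(P)$ is Walker's method~\cite{Walker}. Its combination with the differential $\partial+s(1+\tau)$
is due to VandeBogert, and our localization step and flag estimate follow~\cite[\S2]{V}. The
null-homotopy in Lemma~\ref{lem:double} is the usual reason that the Tate square is additive on
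morphisms, and it appears in that role in~\cite[Lemma~2.3]{V}. Our point is to apply it over $k$,
where it accounts for the equations of the diagonal. Lemma~\ref{lem:smith} is an algebraic form of
the Smith inequality, and Lemma~\ref{lem:start} is the easy half of the classical computation of
the Tate homology of a tensor square over a field. For this material, see Kaledin~\cite{Kaledin},
Lipshitz and Treumann~\cite{LT}, and Seidel~\cite{Seidel}, who also works with Laurent series.
Lipshitz and Treumann use it to compare the Hochschild homologies of a bimodule and of its tensor
square under a formality hypothesis~\cite[Theorem~4]{LT}. Finally, \cite{V} announces a topological
proof, joint with Walker, of Carlsson's conjecture for finite simplicial sets. We have not seen that
work; the announced statement does not include Theorem~\ref{thm:A}.

\section{Tensor squares and the rank inequality}\label{sec:rank}

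In this section we fix terminology and deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:B}. All
rings are commutative of characteristic $2$.

A \emph{differential module} over a ring $A$ is an $A$-module $P$ together with a linear map
$\delta\colon P\to P$ of square zero, and $H(P)=\ker\delta/\im\delta$. Because $2=0$, the map
$\partial=\delta\otimes1+1\otimes\delta$ is a differential on $P\otimes_AP$. Each short exact
sequence $0\to X\to Y\to Z\to0$ of differential modules has a periodic exact sequence
\begin{equation}\label{eq:les}
 \cdots\to H(X)\to H(Y)\to H(Z)\to H(X)\to H(Y)\to\cdots.
\end{equation}
Over a field this gives $h(Y)\le h(X)+h(Z)$. Dimensions take values in
$\{0,1,2,\dots\}\cup\{\infty\}$.

A \emph{finite projective flag} is a chain of submodules $0=P^0\subseteq\dots\subseteq P^r=P$ such
that each $P^i/P^{i-1}$ is finitely generated projective and $\delta(P^i)\subseteq P^{i-1}$. It is
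\emph{free} if these quotients are free. A bounded complex of finitely generated projective modules
is viewed as the direct sum of its terms, flagged by degree. The \emph{codimension} of a nonzero
finitely generated module is the least height of a prime in its support.

We use two textbook facts.
\begin{enumerate}
\item[(F1)] The completion $\widehat A$ of a Noetherian ring $A$ at an ideal $I$ is flat over $A$,
and $\widehat A/I^m\widehat A=A/I^m$ for all $m$~\cite[\S8]{Matsumura}. Hence, if $P$ is any
differential $A$-module whose homology is killed by a power of $I$, then
$H(P\otimes_A\widehat A)\cong H(P)\otimes_A\widehat A\cong H(P)$.
\item[(F2)] If a regular local ring of dimension $d$ contains a field, then its completion is
isomorphic to $k[[x_1,\dots,x_d]]$, where $k$ is the residue field~\cite[\S\S28--29]{Matsumura}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $n=\rank_R(P)$ and $d=\codim_RH(P)$, and pick a prime $\mathfrak q$ of height $d$ in the support
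of $H(P)$. No smaller prime lies in the support, so $H(P)_{\mathfrak q}$ is nonzero of finite length.
Extend scalars to the completion of $R_{\mathfrak q}$. The rank is still $n$, the flag becomes free,
and by (F1) the homology becomes $H(P)_{\mathfrak q}$. By (F2) we may therefore assume that
\[
 R=k[[x_1,\dots,x_d]]\qquad\text{and}\qquad 0<h(P)<\infty.
\]
Refine the flag to $0=P^0\subset\dots\subset P^n=P$ with each $P^i/P^{i-1}\cong R$; we still have
$\delta(P^i)\subseteq P^{i-1}$.

Now regard $P$ as a differential module over $S=k[x_1,\dots,x_d]$. The inclusions in the flag split
as maps of modules, so the $P\otimes_SP^i$ filter $P\otimes_SP$ by differential submodules. Each of
the $n$ successive quotients is $(P\otimes_SR,\ \delta\otimes1)$. Since $R$ is the completion of $S$
at $(x_1,\dots,x_d)$, this quotient has homology $H(P)$ by (F1). Thus \eqref{eq:les} gives
$h(P\otimes_SP)\le n\,h(P)$. On the other hand, $P\cong R^n$ is flat over $S$ by (F1), so
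Theorem~\ref{thm:B} gives $2^d\,h(P)\le h(P\otimes_SP)$. It follows that $2^d\le n$.
\end{proof}

\section{The doubling argument}\label{sec:double}

This section proves Theorem~\ref{thm:B}. Fix a field $k$ of characteristic $2$. For a $k$-vector
space $C$, possibly of infinite dimension, let $C\Ls$ be the $k\Ls$-vector space of all formal series
$\sum_{i\ge i_0}c_is^i$ with $i_0\in\mathbb Z$ and $c_i\in C$. Linear maps act coefficientwise, and
the functor $C\mapsto C\Ls$ is exact.

An \emph{involution} of a differential $k$-vector space $(C,\partial)$ is a linear map $\tau$ with
$\tau^2=1$ and $\tau\partial=\partial\tau$. Given one, the operator
\[
 D=\partial+s(1+\tau)
\]
on $C\Ls$ has square zero, being a sum of two commuting square-zero operators in characteristic $2$.
We call $(C\Ls,D)$ the \emph{Tate complex} and set
\[
 t(C)=\dim_{k\Ls}H\bigl(C\Ls,D\bigr).
\]
A tensor square always carries the involution $\tau(a\otimes b)=b\otimes a$.

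\begin{lemma}\label{lem:smith}
Every differential $k$-vector space $C$ with an involution satisfies $t(C)\le h(C)$.
\end{lemma}

\begin{proof}
We may assume $h(C)<\infty$. Write $C=B\oplus L\oplus V$ with $B=\im\partial$ and
$B\oplus V=\ker\partial$. Then $\dim_kV=h(C)$, and $\partial$ restricts to an isomorphism
$\partial_L\colon L\to B$. Let $\pi\colon C\to B$ be the projection. The map
$\pi D\colon L\Ls\to B\Ls$ equals $\partial_L(1+su)$, where
$u=\partial_L^{-1}\pi(1+\tau)|_L\in\operatorname{End}_k(L)$. It is bijective, because $1+su$ has the
inverse $\sum_{i\ge0}s^iu^i$. Consequently $D$ is injective on $L\Ls$, and
\[
 C\Ls=D\bigl(L\Ls\bigr)\oplus L\Ls\oplus V\Ls.
\]
The first two summands form a $D$-stable subspace with zero homology. By \eqref{eq:les}, dividing by
it does not change the homology of $C\Ls$, and the quotient has dimension $h(C)$ over $k\Ls$.
\end{proof}

\begin{lemma}\label{lem:start}
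Every differential $k$-vector space $P$ with $h(P)<\infty$ satisfies $t(P\otimes_kP)\ge h(P)$.
\end{lemma}

\begin{proof}
Decompose $P=B\oplus L\oplus V$ as above. The subspace $W=B\oplus L$ is stable under the
differential, and $V$ has a basis of cycles $v_1,\dots,v_{h(P)}$. Both $\partial$ and $1+\tau$ vanish
on the span $\Delta$ of the tensors $v_i\otimes v_i$. The tensors $v_i\otimes v_j$ with $i\ne j$,
together with $W\otimes_kP+P\otimes_kW$, span a complement of $\Delta$ that is stable under
$\partial$ and $\tau$. So $\Delta\Ls$ is a direct summand of the Tate complex, with zero differential
and dimension $h(P)$.
\end{proof}

The next lemma is the source of the factor $2^d$.

\begin{lemma}\label{lem:double}
Let $(C,\partial)$ be a differential $k$-vector space with an involution $\tau$, and let
$x\colon C\to C$ be a linear map commuting with $\partial$. If $y=x+\tau x\tau$ is injective, then
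$\partial$ and $\tau$ descend to $C/yC$, and
\[
 t(C/yC)=2\,t(C).
\]
\end{lemma}

\begin{proof}
The map $y$ commutes with $\partial$, and $\tau y=\tau x+x\tau=y\tau$. Hence $\partial$ and $\tau$
descend, and
\[
 0\longrightarrow C\Ls\xrightarrow{\ y\ }C\Ls\longrightarrow(C/yC)\Ls\longrightarrow0
\]
is an exact sequence of Tate complexes. Since $x\tau$ commutes with $\partial+s$, we have
\[
 D(x\tau)+(x\tau)D=s(\tau x\tau+x\tau^2)=sy.
\]
As $s$ is invertible, $y$ sends $D$-cycles to $D$-boundaries. So \eqref{eq:les} reduces to
\[
 0\longrightarrow H\bigl(C\Ls,D\bigr)\longrightarrow H\bigl((C/yC)\Ls,D\bigr)\longrightarrow
 H\bigl(C\Ls,D\bigr)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $Q=S\otimes_kS$ and $y_j=x_j\otimes1+1\otimes x_j$. Then $Q$ is the polynomial ring over $k$ on
the $2d$ elements $x_j\otimes1$ and $y_j$. The $Q$-module $C_0=P\otimes_kP$ is flat, because
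$C_0\otimes_QN\cong P\otimes_SN\otimes_SP$ naturally in the $Q$-module $N$. For $1\le j\le d$ set
\[
 C_j=C_0/(y_1,\dots,y_j)C_0,\qquad\text{so that}\qquad C_j=C_{j-1}/y_jC_{j-1}
 \quad\text{and}\quad C_d=P\otimes_SP.
\]
The $y_j$ commute with $\partial$ and $\tau$, so every $C_j$ inherits both operators.

Multiplication by $y_j$ is injective on $Q/(y_1,\dots,y_{j-1})$, and hence on $C_{j-1}$ by flatness.
On $C_{j-1}$, the operator $x=x_j\otimes1$ commutes with $\partial$ and satisfies
$x+\tau x\tau=y_j$. Lemma~\ref{lem:double} therefore gives $t(C_j)=2\,t(C_{j-1})$. With
Lemmas~\ref{lem:smith} and~\ref{lem:start}, we conclude that
\[
 h(P\otimes_SP)\ \ge\ t(C_d)\ =\ 2^d\,t(C_0)\ \ge\ 2^d\,h(P).\qedhere
\]
\end{proof}

\begin{example}
The flag is used only for the last inequality in \eqref{eq:chain}, and a known example shows that it
is needed there; compare~\cite{ABI} and~\cite[Example~4.4]{BD}. Over $S=k[x_1,x_2]$, take $P=S^2$ with
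\[
 \delta=\begin{pmatrix}x_1x_2&x_1^2\\x_2^2&x_1x_2\end{pmatrix}.
\]
The kernel of $\delta$ is free on $z=(x_1,x_2)^{\mathsf T}$, and its image is generated by $x_1z$ and
$x_2z$, so $h(P)=1$. Theorem~\ref{thm:B} gives $h(P\otimes_SP)\ge4$, whereas $\rank_S(P)\,h(P)=2$.
\end{example}

\end{document}
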